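% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200

\topmatter
\title An elementary proof of the Chevalley restriction theorem
for two summands\endtitle
\endtopmatter

\def\g{\frak g}
\def\a{\frak a}
\def\h{\frak h}
\def\k{\frak k}
\def\p{\frak p}
\def\s{\frak s}
\def\m{\frak m}
\def\C{\Bbb C}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Im{\operatorname{Im}}

\document

\head \S0. Introduction\endhead
Fix a complex semisimple Lie algebra $\g$, its adjoint group $G$, and a
non-trivial involution $\sigma$ of $\g$, which also acts on $G$.
Write $\k$ and $\p$ for the $+1$ and $-1$ eigenspaces of $\sigma$ in $\g$,
and put $K=G^\sigma$. Let $\a\subset\p$ be maximal among abelian subspaces
consisting of semisimple elements, and put $W_0=N_K(\a)/Z_K(\a)$.
By the classical theorem of Chevalley, restriction of functions is an
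isomorphism $\C[\p]^K\simeq\C[\a]^{W_0}$ (see \cite{KR}).
For the involution that exchanges two copies of a Lie algebra, this becomes the
isomorphism $\C[\g]^G\simeq\C[\h]^W$, with $\h$ a Cartan subalgebra and
$W$ its Weyl group.

Joseph \cite{J} showed that the restriction
$\C[\g\times\g]^G\to\C[\h\times\h]^W$ is still onto, and Tevelev \cite{T}
extended this to all involutions:

\proclaim{Theorem}
Restriction of functions gives a surjection
$\psi:\,\C[\p\times\p]^K\to\C[\a\times\a]^{W_0}$.
\endproclaim

Both proofs depend on Kumar's refined forms of the
Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Ku1, Ku2}.
We give a short proof that needs no information about tensor products.
Besides Chevalley's theorem and basic structure theory, it uses two textbook
results: Hilbert's syzygy theorem and Cartan's list of symmetric pairs.
(The proof in \cite{T} does not use this list.)

The main point is to give the two variables different roles.
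The first variable $x$ selects a fibre of a $G$-equivariant $\C[\g]$-module,
and the second acts on this fibre whenever it commutes with $x$.
The traces on such fibres span $\C[\h\times\h]^W$. When they are computed
from a finite free resolution, they become polynomials on the whole of
$\g\times\g$.

Alternating traces on a resolution go back to Hattori and Stallings
\cite{Ha, St}, and traces as functions on commuting pairs are familiar in
derived geometry \cite{BN}. Our modules imitate direct images of line bundles
on Grothendieck's simultaneous resolution, so that the resulting formula is a
relative of the Atiyah--Bott formula \cite{AB}. We do not know of an earlier
application of these ideas to Joseph's theorem.
Some cases of the Theorem already had other proofs. Involutions of maximal rank
were treated by Panyushev \cite{P}. For $W_0$ of type $A$ or $B$ the Theorem
follows by polarization \cite{We, Hu, M}; Lemmas 2.1 and 2.2 below reproduce
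this known argument. A general proof by polarization is proposed in the
preprint \cite{Ka}. It relies on the injectivity of restriction on the algebra
of polarizations (Lemma~6.1 there), which fails for $\frak{sl}_2$: the Gram
determinant $(x,x)(y,y)-(x,y)^2$ vanishes on $\h\times\h$.

We prove the Theorem as it is stated and proved in \cite{T}, for all involutions
and two summands. It is remarked in \cite{T}, without details, that more
summands can be allowed. We do not prove that remark.

In \S1 we treat the adjoint representation, uniformly for all $\g$.
In \S2 we pass to an arbitrary involution. Only three symmetric pairs are
not covered by \S1 or by polarization, and a single $3\times3$ matrix
handles all three.

\head\S1. Surjectivity of $\C[\g\times\g]^G\to\C[\h\times\h]^W$\endhead
Put $R=\C[\g]$, and let $\m_x\subset R$ be the ideal of a point $x\in\g$.
By a {\it $(G,R)$-module} we mean a finitely generated graded $R$-module $M$
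with an algebraic action of $G$ on each graded piece, such that
$g(rm)=g(r)g(m)$. Its fibre $M(x)=M/\m_xM$ is a finite-dimensional module over
the stabilizer of $x$. In particular, $\h$ acts on $M(x)$ for every $x\in\h$.
An $R$-linear endomorphism $\Phi$ of $M$ induces an operator $\Phi(x)$ on
$M(x)$. The words ``for generic $x\in\h$'' mean ``for all $x$ in a non-empty
Zariski open subset of $\h$''.

\proclaim{Lemma 1.1}
Let $\Phi$ be an $R$-linear $G$-equivariant endomorphism of a $(G,R)$-module
$M$, and let $k\ge0$. There is $F\in\C[\g\times\g]^G$ such that
$$F(x,y)=\tr_{M(x)}\bigl(\Phi(x)\,y^k\bigr)$$
for generic $x\in\h$ and all $y\in\h$.
\endproclaim

\demo{Proof}
Since $G$ is reductive, $\m_0M$ has a graded $G$-stable complement $E_0$ in $M$.
It is finite-dimensional, the map $R\otimes E_0\to M$ is onto by the graded
Nakayama lemma, and the kernel is again a $(G,R)$-module. Repeating this step,
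we obtain the minimal graded free resolution of $M$, with $G$-equivariant maps.
By Hilbert's syzygy theorem \cite{E, Ch.~19} the minimal resolution is finite:
$$0\to R\otimes E_n\to\dots\to R\otimes E_0\to M\to0.\tag1$$

An equivariant $R$-linear map from $R\otimes E_i$ is the same thing as a
$G$-map from $E_i$. By complete reducibility such maps lift along equivariant
surjections. Hence $\Phi$ lifts, one term at a time, to an equivariant
endomorphism $(\Phi_i)$ of the complex (1). Each $\Phi_i$ is a $G$-equivariant
polynomial map $\g\to\End E_i$. All of $\g$ acts on the $G$-modules $E_i$, so
$$F(x,y)=\sum_{i=0}^n(-1)^i\tr_{E_i}\bigl(\Phi_i(x)\,y^k\bigr)$$
is a $G$-invariant polynomial on $\g\times\g$.

The set $U\subset\g$ of points where $M$ is locally free is open, non-empty
and $G$-stable. It meets $\h$, because $G\h$ is dense in $\g$.
Let $x\in U\cap\h$. The localization of (1) at $x$ is a bounded exact complex
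of free modules, so it splits. Therefore the complex of fibres
$$0\to E_n\to\dots\to E_0\to M(x)\to0$$
is exact. Its maps commute with the stabilizer of $x$, and hence with any
$y\in\h$. Thus the operators $\Phi_i(x)y^k$ and $\Phi(x)y^k$ form an
endomorphism of this exact complex, and the alternating sum of their traces
is zero.
\qed\enddemo

It remains to produce enough modules.

\proclaim{Lemma 1.2}
Let $\varphi\in\C[\h]$, and let $\lambda\in\h^*$ lie in the root lattice.
There are $M$ and $\Phi$ as in Lemma~{\rm1.1} such that
$$\tr_{M(x)}\bigl(\Phi(x)\,y^k\bigr)
=\sum_{w\in W}\varphi(wx)\,\lambda(wy)^k\tag2$$
for generic $x\in\h$, all $y\in\h$ and all $k\ge0$.
\endproclaim

\demo{Proof}
Write $(x,z)$ for a point of $\g\times\h$, let $G$ act on $x$ only, and put
$$S=\C[\g\times\h]\big/\bigl(f(x)-f(z):\ f\in R^G\bigr).$$
By Chevalley's theorem $S=R\otimes_{\C[\h]^W}\C[\h]$. So $S$ is finite over $R$,
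and is a $(G,R)$-module. Let $V$ be the irreducible $G$-module whose highest
weight lies in $W\lambda$, and let $x_V$ denote the action of $x$ on $V$.
The matrix $x_V-\lambda(z)$ defines an $S$-linear $G$-equivariant endomorphism
of $S\otimes V$, homogeneous of degree one. Let $M$ be its cokernel, and let
$\Phi$ be multiplication by $\varphi(z)$.

Take a regular $x\in\h$ at which distinct weights of $V$ have distinct values.
The algebra $S(x)$ is the coordinate ring of the fibre of $\h\to\h/W$
through $x$. Since $x$ has trivial stabilizer in $W$, this fibre consists of
the $|W|$ reduced points $z=wx$. Passing to a fibre preserves cokernels, so
$$M(x)=\bigoplus_{w\in W}V\big/\bigl(x_V-\lambda(wx)\bigr)V.$$
By the choice of $x$, the summand indexed by $w$ is isomorphic as an
$\h$-module to the weight space of $V$ of weight $\lambda\circ w$, which is
a line. On this line $y$ acts by $\lambda(wy)$ and $\Phi(x)$ acts by
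$\varphi(wx)$.
\qed\enddemo

By the two lemmas, the right-hand side of (2) agrees with a $G$-invariant
polynomial on a dense subset of $\h\times\h$, and hence on all of $\h\times\h$.
The root lattice is Zariski dense in $\h^*$, so the powers $\lambda^k$ span
$\C[\h]$. Thus the products $\varphi(x)\lambda(y)^k$ span $\C[\h\times\h]$,
and the sums (2) span $\C[\h\times\h]^W$. This proves Joseph's theorem.

\head\S2. Surjectivity of $\psi$ for an arbitrary involution\endhead
We recall three standard facts (see \cite{KR} and \cite{R}). The space $\a$
is the Lie algebra of a torus $A\subset G$ on which $\sigma$ acts by inversion.
The set $K\a$ is dense in $\p$. The non-zero weights of $\a$ in $\g$ form a root
system $\Sigma$, possibly non-reduced, whose Weyl group is $W_0$.

Decompose $\g$ into minimal $\sigma$-stable ideals. Since $G$ is adjoint,
$K$, $\p$, $\a$ and $W_0$ decompose accordingly, and $\psi$ is the tensor product
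of the restriction maps of the factors. Factors on which $\sigma$ is trivial
contribute nothing. A factor consisting of two simple ideals exchanged by
$\sigma$ gives an adjoint representation, which was treated in \S1.
So we may assume that $\g$ is simple.

By Cartan's list \cite{He, Ch.~X, Tables V and VI}, one of the following holds.
\roster
\item"(a)" $\a$ is a Cartan subalgebra of $\g$.
\item"(b)" $W_0$ is of type $A$ (the pairs AII, EIV) or of type $B$
(the pairs AIII, CII, DIII, EIII, EVII, FII, and the pairs BDI not in (a)).
\item"(c)" $\Sigma$ is of type $F_4$ and $\k=\s\oplus\k'$ is a sum of ideals,
with $\s\simeq\frak{sl}_2$ and $\k'$ one of $\frak{sl}_6$, $\frak{so}_{12}$,
$\frak e_7$ (the pairs EII, EVI, EIX).
\endroster

In case (a) we have $\a=\h$ and $W_0=W$. An element of $\C[\a\times\a]^{W_0}$
extends by \S1 to a $G$-invariant on $\g\times\g$, which we then restrict to
$\p\times\p$.

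For the other cases we use Weyl's theorem on multisymmetric functions.
If $C$ is a commutative $\C$-algebra with unit and $c\in C$, let
$c_{(i)}\in C^{\otimes r}$ be the tensor with $c$ in place $i$ and $1$ elsewhere.

\proclaim{Lemma 2.1}
The algebra of symmetric tensors in $C^{\otimes r}$ is generated by the sums
$c_{(1)}+\dots+c_{(r)}$, where $c$ runs over any spanning set of $C$.
\endproclaim

\demo{Proof}
These sums are linear in $c$, so we may allow all $c\in C$. Symmetric tensors
are spanned by the powers $c^{\otimes r}=c_{(1)}\cdots c_{(r)}$.
By Newton's formulas, such a product is a polynomial in the sums
$\sum_i(c^m)_{(i)}$.
\qed\enddemo

\proclaim{Lemma 2.2}
Let $W'$ be a Weyl group of type $A$ or $B$ with reflection representation $\a$.
Then $\C[\a\times\a]^{W'}$ is generated by the functions $f(x+ty)$, where
$f\in\C[\a]^{W'}$ and $t\in\C$.
\endproclaim

\demo{Proof}
In type $A$, the space $\a$ is a direct summand of the permutation module $\C^r$.
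Lemma~2.1 for $C=\C[u,v]$ shows that the invariants are generated by the sums
$\sum_ix_i^ay_i^b$. In type $B$, the invariants of the sign changes form
$C^{\otimes r}$, where $C$ is the even part of $\C[u,v]$. So the $W'$-invariants
are generated by the same sums with $a+b$ even. In both cases
$f=\sum_ix_i^{a+b}$ is $W'$-invariant, and $\sum_ix_i^ay_i^b$ is proportional to
the coefficient of $t^b$ in $f(x+ty)$. By interpolation, this coefficient is a
linear combination of the functions $f(x+ty)$, $t\in\C$.
\qed\enddemo

By Chevalley's theorem any $f\in\C[\a]^{W_0}$ extends to some
$\tilde f\in\C[\p]^K$. Then $\tilde f(x+ty)$ is a $K$-invariant on
$\p\times\p$, so
$$f(x+ty)\in\Im\psi\qquad\text{for all }f\in\C[\a]^{W_0},\ t\in\C.\tag3$$
Together with Lemma~2.2, this settles case (b).

We turn to case (c). Choose coordinates $x_1,\dots,x_4$ on $\a$ in which the
short roots are $\pm x_i\pm x_j$ ($i<j$), and the long roots are $\pm2x_i$ and
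$\pm x_1\pm x_2\pm x_3\pm x_4$. Divide the long roots into three sets of eight:
$\Sigma_1=\{\pm2x_i\}$, while $\Sigma_2$ and $\Sigma_3$ consist of the remaining
long roots with an even and an odd number of minus signs respectively.

The lattice $Q$ spanned by $\Sigma$ consists of the integral linear forms with
even sum of coefficients. One sees directly that $2Q$ contains no root, and that
the other fifteen cosets of $2Q$ in $Q$ meet $\Sigma$ in $\Sigma_1$, $\Sigma_2$,
$\Sigma_3$ and the twelve pairs of opposite short roots. Since $W_0$ is
transitive on the roots of each length, its orbits in $Q/2Q$ have sizes $1$, $3$
and $12$. In particular, $W_0$ permutes the sets $\Sigma_j$ transitively.
A sign change exchanges $\Sigma_2$ and $\Sigma_3$, so $W_0$ induces all six
permutations of the quartics
$$q_j=\frac18\sum_{\alpha\in\Sigma_j}\alpha^4,\qquad j=1,2,3.$$

Let $W'\subset W_0$ be the group of signed permutations of the coordinates, and
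put $p_m=\sum_ix_i^m$. The algebra $\C[\a]^{W'}$ is generated by $p_2$, $p_4$,
$p_6$ and $(x_1x_2x_3x_4)^2$. We have
$$q_1=4p_4,\qquad q_2-q_3=48\,x_1x_2x_3x_4,\qquad
\sum_{\alpha\text{ short}}\alpha^6=60\,p_2p_4-48\,p_6.$$
Both $p_2$ and the last sum are $W_0$-invariant. It follows that
$$\C[\a]^{W'}\subset\C[\a]^{W_0}[q_1,q_2,q_3].\tag4$$

Now let $f\in\C[\a\times\a]^{W_0}$. It is invariant under $W'$, which is of
type $B$. By Lemma~2.2, (4) and (3), we can write $f$ as a polynomial with
coefficients in $\Im\psi$ in the functions $q_j(x+t_ly)$, where $j=1,2,3$ and
$t_1,\dots,t_N\in\C$. Averaging over $W_0$, we may take this polynomial to be
symmetric under permutations of the index $j$. Apply Lemma~2.1 with $r=3$ and
$C$ a polynomial ring in $N$ variables, spanned by its monomials. It shows that
$f$ lies in the algebra generated by $\Im\psi$ and the sums
$$\sum_{j=1}^3q_j(x+t_1y)^{a_1}\cdots q_j(x+t_Ny)^{a_N}.\tag5$$
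To extend these sums to $\p\times\p$, we realize the $q_j$ as eigenvalues.

The group $K$ preserves $\s$ and $\k'$, because they are simple ideals of $\k$ of
different dimensions. So the projection $\pi:\g\to\s$ along $\k'\oplus\p$
commutes with $K$, and
$$T(x)=\pi\circ(\ad x)^4|_{\s}$$
is a $K$-equivariant polynomial map $\p\to\End\s$. (It is a version of the
quartic covariant familiar from quaternionic symmetric spaces, cf.~\cite{GW}.)

\proclaim{Claim}
There is a basis $s_1,s_2,s_3$ of $\s$ such that $T(x)s_j=q_j(x)s_j$ for all
$x\in\a$.
\endproclaim

\demo{Proof}
The torus $A$ acts faithfully on $\g$, so its character lattice is $Q$.
The group $D=\{a\in A: a^2=1\}$ lies in $K$ and has character group $Q/2Q$.
The characters of $D$ occurring in $\s$ form a $W_0$-stable set with at most
three elements. By the orbit count above, this set is either $\{0\}$ or the set
of three cosets containing $\Sigma_1$, $\Sigma_2$, $\Sigma_3$.

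Suppose it is $\{0\}$. As $2Q$ contains no root, $\s$ commutes with $\a$.
Being $K$-stable, it commutes with $K\a$, and hence with $\p$. Then $\s$ is a
proper ideal of the simple algebra $\g$, which is absurd.

Thus $\s$ has a basis $s_j=\sum_{\alpha\in\Sigma_j}e_\alpha$, $j=1,2,3$, with
$e_\alpha$ in the weight space $\g_\alpha$. Since $\pi$ commutes with $D$, we have
$\pi(e_\alpha)=c_\alpha s_j$ for $\alpha\in\Sigma_j$, with $c_\alpha\in\C$.
The equality $\pi(s_j)=s_j$ gives $\sum_{\alpha\in\Sigma_j}c_\alpha=1$.
Moreover $c_\alpha=\tr_{\g}(\pi P_\alpha)$, where $P_\alpha$ is the projection onto
$\g_\alpha$ along the other weight spaces. Conjugation by $N_K(\a)$ fixes $\pi$
and permutes the $P_\alpha$ for long $\alpha$ transitively. So all the $c_\alpha$
are equal, and their common value is $1/8$. For $x\in\a$ we obtain
$$T(x)s_j=\sum_{\alpha\in\Sigma_j}\alpha(x)^4\,\pi(e_\alpha)=q_j(x)s_j,$$
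as claimed.
\qed\enddemo

By the Claim, the sum (5) is the restriction of the $K$-invariant polynomial
$$\tr_{\s}\bigl(T(x+t_1y)^{a_1}\cdots T(x+t_Ny)^{a_N}\bigr)$$
on $\p\times\p$. Hence $f\in\Im\psi$. This settles case (c) and proves
the Theorem.

\Refs
\widestnumber\key{Ku2}

\ref\key AB\by M. F. Atiyah and R. Bott
\paper A Lefschetz fixed point formula for elliptic complexes II. Applications
\jour Ann. of Math.\vol 88\yr 1968\pages 451--491\endref

\ref\key BN\by D. Ben-Zvi and D. Nadler
\paper Nonlinear traces\paperinfo arXiv:1305.7175\endref

\ref\key E\by D. Eisenbud
\book Commutative algebra with a view toward algebraic geometry
\publ Springer\yr 1995\endref

\ref\key GW\by B. H. Gross and N. R. Wallach
\paper On quaternionic discrete series representations, and their continuations
\jour J. Reine Angew. Math.\vol 481\yr 1996\pages 73--123\endref

\ref\key Ha\by A. Hattori\paper Rank element of a projective module
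\jour Nagoya Math. J.\vol 25\yr 1965\pages 113--120\endref

\ref\key He\by S. Helgason
\book Differential geometry, Lie groups, and symmetric spaces
\publ Academic Press\yr 1978\endref

\ref\key Hu\by M. Hunziker
\paper Classical invariant theory for finite reflection groups
\jour Transform. Groups\vol 2\yr 1997\pages 147--163\endref

\ref\key J\by A. Joseph\paper On a Harish-Chandra homomorphism
\jour C. R. Acad. Sci. Paris S\'er. I\vol 324\yr 1997\pages 759--764\endref

\ref\key Ka\by J. Katz
\paper Polarization algebras and the geometry of commuting varieties
\paperinfo arXiv:2504.03034\endref

\ref\key KR\by B. Kostant and S. Rallis
\paper Orbits and representations associated with symmetric spaces
\jour Amer. J. Math.\vol 93\yr 1971\pages 753--809\endref

\ref\key Ku1\by S. Kumar
\paper Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture
\jour Invent. Math.\vol 93\yr 1988\pages 117--130\endref

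\ref\key Ku2\by S. Kumar\paper A refinement of the PRV conjecture
\jour Invent. Math.\vol 97\yr 1989\pages 305--311\endref

\ref\key M\by R. A. E. Mendes\paper Extending tensors on polar manifolds
\paperinfo arXiv:1308.2412\endref

\ref\key P\by D. I. Panyushev
\paper The Jacobian modules of a representation of a Lie algebra and geometry
of commuting varieties
\jour Compositio Math.\vol 94\yr 1994\pages 181--199\endref

\ref\key R\by R. W. Richardson
\paper Orbits, invariants, and representations associated to involutions of
reductive groups
\jour Invent. Math.\vol 66\yr 1982\pages 287--312\endref

\ref\key St\by J. Stallings
\paper Centerless groups---an algebraic formulation of Gottlieb's theorem
\jour Topology\vol 4\yr 1965\pages 129--134\endref

\ref\key T\by E. A. Tevelev\paper On the Chevalley restriction theorem
\jour J. Lie Theory\vol 10\yr 2000\pages 323--330
\finalinfo arXiv:math/9901060\endref

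\ref\key We\by H. Weyl\book The classical groups
\publ Princeton University Press\yr 1939\endref

\endRefs

\enddocument
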